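\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Inhomogeneous Topological Black Holes in Weyl Conformal Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct stationary vacuum black holes of Weyl conformal gravity whose horizons have arbitrary genus and non-constant curvature. The spacetime metric is given in closed form in terms of the horizon metric. The latter is subject to one condition: its Gauss curvature, minus the mean value, must be an eigenfunction of its own Laplacian. We prove that such metrics exist on every closed Riemann surface, arbitrarily far from constant curvature, and give an elementary family on the torus. The black holes have a regular bifurcate Killing horizon and branch off the known static ones, but they are nowhere conformal to an Einstein space. Both anti-de Sitter and de Sitter asymptotics occur. The Wald entropy is proportional to the eigenvalue.
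\end{abstract}

\maketitle

\section{Introduction}

Einstein gravity with a negative cosmological constant has black holes whose horizons are Riemann surfaces of any genus \cite{top}. Klemm \cite{klemm} found their counterparts in Weyl conformal gravity by continuing the spherical solution of Riegert and of Mannheim and Kazanas \cite{rmk}. He showed that for genus $g>1$ they need not be asymptotically anti-de Sitter (AdS). The thermodynamics of static black holes in this theory has since been worked out \cite{lppv}, rotating solutions are known \cite{rot}, and static topological black holes have been studied in general quadratic gravity \cite{ppo}.

The static vacuum solutions of Weyl gravity just mentioned have horizons of constant curvature. Moreover, both they and the rotating ones are locally conformal to Einstein spaces. Solutions which are not conformally Einstein do exist. They include twisting type N metrics \cite{np}, homogeneous vacua and waves \cite{llpv}; for euclidean instantons see \cite{inst}. However, Liu, L\"u, Pope and V\'azquez-Poritz \cite{llpv} argued from an analysis of near-horizon geometries that the known, conformally Einstein, rotating solution is likely to be the most general black hole of the theory. It is therefore natural to ask whether Weyl gravity has any vacuum black holes whose local geometry is not already present in general relativity. (Black holes with deformed horizons can be obtained in AdS gravity by perturbing the boundary metric \cite{acd}. These are Einstein spaces, and they are not known in closed form.)

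Here we show that it has infinitely many, for every genus and every conformal structure of the horizon. To our knowledge they are the first exact vacuum black holes of the four-dimensional theory with a regular compact horizon which are not locally conformally Einstein. Two tools are taken from earlier work. One is the observation of Pravda, Pravdov\'a, Podolsk\'y and \v{S}varc \cite{ppps} that Robinson-Trautman metrics \cite{rt} are conformal to Kundt metrics, for which the field equations are simpler. The other is the pair of Liouville and Mabuchi functionals, which was used in two-dimensional gravity by Ferrari, Klevtsov and Zelditch \cite{fkz}.

Section \ref{action} recalls the field equations and the static solutions. In section \ref{sol} we state the results and describe the new black holes. The proofs follow in section \ref{field}, which treats the field equations, and in section \ref{exist}, which constructs the horizons. Temperature and entropy are computed in section \ref{thermo}, and section \ref{disc} contains a summary and some open questions.

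\section{Weyl Conformal Gravity} \label{action}

The action is
\begin{equation}
I=\alpha\int d^4x\sqrt{-g}\,C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}. \label{act}
\end{equation}
Its vacuum field equations are $B_{\mu\nu}=0$, with the Bach tensor \cite{ppps}
\begin{align}
B_{\mu\nu}={}&\tfrac12\Box R_{\mu\nu}-\tfrac16\nabla_\mu\nabla_\nu R-\tfrac1{12}g_{\mu\nu}\Box R
+R_{\mu\rho\nu\sigma}R^{\rho\sigma}\nonumber\\
&-\tfrac13RR_{\mu\nu}+\tfrac14 g_{\mu\nu}\left(\tfrac13R^2-R_{\rho\sigma}R^{\rho\sigma}\right). \label{bach}
\end{align}
This tensor is traceless and conserved, and its vanishing is a conformally invariant condition.

Throughout, $\Sigma$ is a closed, connected, oriented surface of genus $g$, with points $x$. For a metric $h$ on $\Sigma$ we write $D$ for the connection, $\Delta=D^iD_i$ for the Laplacian, $K$ for the Gauss curvature and ${\cal A}$ for the area. The mean value of $K$ is $\bar K=4\pi(1-g)/{\cal A}$.

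The static solutions of \cite{klemm,rmk} are
\begin{equation}
-Vdt^2+\frac{d\rho^2}{V}+\rho^2h,\qquad V=\frac{V_{-1}}{\rho}+V_0+V_1\rho+V_2\rho^2, \label{static}
\end{equation}
where $K=\bar K$ and $V_0^2-3V_1V_{-1}=\bar K^2$. Let $V_{-1}\neq0$. Divide (\ref{static}) by $\rho^2$, and use $t-\int d\rho/V$ and $1/\rho$ as coordinates. After a constant rescaling of both and a shift of the second, the metric becomes
\begin{equation}
ds^2=2\,du\,dr+H\,du^2+h, \label{ansatz}
\end{equation}
with
\begin{equation}
H=r^3-\bar Kr^2+d_0 \label{Hstatic}
\end{equation}
and $d_0$ constant. The different asymptotic behaviours found in \cite{klemm} depend on $d_0$ and on the value of $r$ which the conformal factor sends to infinity.

\section{Topological Black Hole Solutions} \label{sol}

We keep the form (\ref{ansatz}), but replace the condition $K=\bar K$ by
\begin{equation}
-\Delta K=\lambda\,(K-\bar K), \label{eig}
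\end{equation}
where $\lambda$ is a constant, and we set
\begin{equation}
H=r^3-\bar Kr^2-\frac{\lambda^2(\lambda-2\bar K)}{8}-(K-\bar K)\Big(r-\frac\lambda2\Big)^2. \label{H}
\end{equation}
For constant $K$ the number $\lambda$ is arbitrary, and (\ref{H}) is the static solution (\ref{Hstatic}) with a horizon at $r=\lambda/2$.

In general write $h=e^{2\phi}h_0$, where $h_0$ has constant curvature $\bar K$ and the same area as $h$. We measure the deviation from constant curvature by the Liouville action
\begin{equation}
L=\int_\Sigma\Big(\tfrac12|D\phi|_{h_0}^2+\bar K\phi\Big)dA_0, \label{L}
\end{equation}
which is unchanged by constant rescalings of $h$. Our results are the following.

\begin{enumerate}
\item[(i)] {\em If $h$ satisfies (\ref{eig}), the metric (\ref{ansatz}), (\ref{H}) solves $B_{\mu\nu}=0$. If $K$ is not constant, this metric is not conformal to an Einstein space on any open set.}
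\item[(ii)] {\em For every genus, every conformal class on $\Sigma$ and every number $L_0>0$, the class contains a smooth metric of non-constant curvature which has $L=L_0$ and satisfies (\ref{eig}) with some $\lambda>0$.}
\item[(iii)] {\em Let $\lambda_*>0$ be any eigenvalue of $-\Delta$ for the metric $h_0$, belonging to even spherical harmonics if $g=0$. For all small $L_0$ the metrics in (ii) can be chosen such that $\lambda\to\lambda_*$ and $h\to h_0$ smoothly as $L_0\to0$.}
\item[(iv)] {\em Conversely, let $g\geq1$, and let (\ref{ansatz}) be a $u$-independent solution with $\partial_r^3H\neq0$ in which $\partial_u$ has a Killing horizon $r=r_H(x)$. Then, up to constant rescalings of $u$ and $r$ and a shift of $r$, it is given by (\ref{eig}) and (\ref{H}).}
\end{enumerate}

Before proving these statements we show that the solutions are black holes. With $y=r-\lambda/2$, (\ref{H}) becomes
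\begin{equation}
H=y\Big[y^2+\Big(\frac{3\lambda}2-K\Big)y+2\kappa\Big],\qquad \kappa=\frac{\lambda(3\lambda-4\bar K)}{8}. \label{Hy}
\end{equation}
We assume $\kappa>0$. This holds for all solutions in (ii) if $g\geq1$. For $g=0$ it holds at least for those in (iii) with small $L_0$, since then $\lambda_*\geq6\bar K$.

Introduce Kruskal coordinates by $U=-e^{-\kappa u}$ and $y=\kappa UY$. One obtains
\begin{equation}
ds^2=-2\,dU\,dY+Y^2\Big(\kappa UY+\frac{3\lambda}2-K\Big)dU^2+h. \label{kruskal}
\end{equation}
This metric is smooth on all of $\mathbb R^2\times\Sigma$. It solves the field equations for $U<0$ by (i), for $U>0$ by the isometry $(U,Y)\to(-U,-Y)$, and for $U=0$ by continuity. The Killing vector $\xi=\partial_u=\kappa(Y\partial_Y-U\partial_U)$ has a bifurcate horizon $UY=0$, with surface gravity $\kappa$ and cross-section $(\Sigma,h)$.

To pass to the conformal frame of (\ref{static}), choose $\eta>0$, restrict to $y>-\eta$, and put $\rho=1/(y+\eta)$. Then
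\begin{equation}
\rho^2ds^2=-V\,du^2-2\,du\,d\rho+\rho^2h,\qquad V=-\rho^2H. \label{phys}
\end{equation}
The function $V$ contains the same four powers of $\rho$ as in (\ref{static}), but three of the coefficients now depend on $x$. The square of the Weyl tensor of (\ref{phys}) is $12r^2/\rho^4$ (see (\ref{weyl}) below), so there is a curvature singularity at $\rho=0$.

Consider the infinity ${\cal I}=\{y=-\eta,\ U<0\}$, and let $\partial_Y$ be future directed. By (\ref{kruskal}), $U$ cannot decrease along a future directed causal curve, so no signal from $U\geq0$ reaches ${\cal I}$. From every point with $U<0$, on the other hand, the null ray along $\partial_Y$ does reach ${\cal I}$. Hence $U=0$ is the event horizon.

The nature of infinity depends on the sign of $H_\infty(x)=H|_{y=-\eta}$. Suppose $H_\infty$ has no zeroes, and multiply (\ref{phys}) by $l^2|H_\infty|$, with $l$ constant. The result is $\Omega^{-2}ds^2$ with $\Omega=(y+\eta)/(l|H_\infty|^{1/2})$. As $\Omega\to0$, its Riemann tensor approaches that of a space of constant curvature
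\begin{equation}
-g^{\mu\nu}\partial_\mu\Omega\,\partial_\nu\Omega\big|_{\Omega=0}=\frac{{\rm sign}\,H_\infty}{l^2}.
\end{equation}
For small $\eta$ we have $H<0$ on $-\eta\leq y<0$. Thus every one of our solutions gives an asymptotically locally AdS black hole, with $\xi$ timelike in the whole exterior.

For $\eta=\sqrt{2\kappa}$, instead, $H_\infty$ is positive provided that
\begin{equation}
\max K<\frac{3\lambda}2-\sqrt{8\kappa}. \label{dS}
\end{equation}
If $K=\bar K=-1$, this reads $\lambda<2/3$. Hyperbolic surfaces with an eigenvalue $0<\lambda_*<2/3$ exist in every genus $g>1$ \cite{buser}, and on them the solutions in (iii) satisfy (\ref{dS}) for small $L_0$. We therefore also obtain inhomogeneous, asymptotically locally de Sitter black holes of every genus $g>1$. In this case ${\cal I}$ is spacelike, so the deformation is not sustained by data on a timelike boundary.

On the torus, (\ref{eig}) has elementary solutions. Take $h=e^{K}(d\theta^2+dz^2)$, where the function $K(\theta)$ obeys $K''=-2Ke^K$. The Gauss curvature $-\frac12e^{-K}K''$ is then indeed $K$, and $\Delta K=-2K$, so that $\lambda=2$. A first integral is $K'^2=4[(1-K)e^K-b]$. For $0<b<1$ the right-hand side is positive between two simple zeroes $K_-<0<K_+$. Hence $K(\theta)$ is smooth and periodic, and both $\theta$ and $z$ can be periodically identified. With $K$ as a coordinate, the toroidal black hole reads
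\begin{equation}
ds^2=2\,du\,dr+\left[r^3-1-K(r-1)^2\right]du^2+\frac{dK^2}{4(1-K-be^{-K})}+e^Kdz^2. \label{torus}
\end{equation}
For $b\to1$ it tends to the static toroidal solution, while $K_-\to-\infty$ for $b\to0$.

One might suspect that the inhomogeneity of the horizon can be removed by a conformal transformation. However, the metric $(C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}/12)^{1/2}ds^2=|r|\,ds^2$ is the same in all conformal frames, and it induces $\lambda h/2$ on the horizon. The conformal class of $h$ and the numbers $L$ and $\lambda{\cal A}$ are therefore invariants of the black hole. In particular, different values of $L_0$ give inequivalent black holes, and all of them differ from those of \cite{klemm}, which have $L=0$. Note also that the one-form $\xi=dy+Hdu$ obeys $\xi\wedge d\xi=-y^2\,dy\wedge dK\wedge du$. So $\xi$ is not hypersurface orthogonal, although it generates the horizon.

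\section{Integration of the Field Equations} \label{field}

We now prove (i) and (iv). It costs little to include time dependence, so we take (\ref{ansatz}) with arbitrary $H(u,r,x)$ and $h=e^{2\phi(u,x)}h_0$. Up to a conformal factor, this is the Robinson-Trautman line element with no field equation imposed.

Let $\ell=\partial_r$ and $n=\partial_u-\frac12H\partial_r$, and let $e_i=e^{-\phi}e_i^0$, where $e^0_1,e^0_2$ is a local orthonormal frame of $h_0$. Then $\ell$ and $n$ are null and $\ell\cdot n=1$. On scalars, the subscripts $u,r,i$ denote derivatives along $\partial_u,\partial_r,e_i$. With $\vartheta=\phi_u$ one has, for any function $F$,
\begin{equation}
K_u=-\Delta\vartheta-2K\vartheta,\qquad (\Delta F)_u=\Delta F_u-2\vartheta\Delta F. \label{ids}
\end{equation}
The frame is parallel along $\ell$. The remaining derivatives are
\begin{align}
\nabla_n\ell&=\tfrac12H_r\ell,&\nabla_ne_i&=\tfrac12H_i\ell,&\nabla_nn&=-\tfrac12H_rn-\tfrac12H_ie_i,\nonumber\\
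\nabla_i\ell&=0,&\nabla_ie_j&=D_ie_j-\vartheta\delta_{ij}\ell,&\nabla_in&=\vartheta e_i. \label{conn}
\end{align}
Up to symmetries, the nonzero components of the Riemann tensor are
\begin{gather}
R_{\ell nn\ell}=\tfrac12H_{rr},\qquad R_{1212}=K,\qquad R_{\ell nni}=\tfrac12H_{ri},\qquad
R_{injk}=\vartheta_j\delta_{ik}-\vartheta_k\delta_{ij},\nonumber\\
R_{injn}=-\tfrac12D_iD_jH-\left(\vartheta_u+\vartheta^2+\tfrac12\vartheta H_r\right)\delta_{ij}. \label{riem}
\end{gather}
Thus $R_{\ell n}=A$, $R_{ij}=K\delta_{ij}$, $R_{ni}=q_i$, $R_{nn}=N$ and $R=2(A+K)$, where
\begin{equation}
A=\tfrac12H_{rr},\qquad q=\tfrac12H_r-\vartheta,\qquad N=-\tfrac12\Delta H-2\vartheta_u-2\vartheta^2-\vartheta H_r.
\end{equation}

Let $\Box_0=2\partial_u\partial_r-\partial_rH\partial_r+2\vartheta\partial_r+\Delta$ act on frame components, with $\Delta$ acting on $q_i$ as on a one-form of $\Sigma$. Applying (\ref{conn}) twice gives the nonzero components of $\Box R_{\mu\nu}$:
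\begin{align}
\Box R_{\ell n}&=\Box_0A,\qquad\quad \Box R_{ij}=\Delta K\,\delta_{ij},\nonumber\\
\Box R_{ni}&=\Box_0q_i+H_rq_{ri}-H_iA_r+Kq_i+2\vartheta(A-K)_i,\nonumber\\
\Box R_{nn}&=\Box_0N+2H_rN_r+2H_iq_{ri}+2AN+2q_iq_i-4\vartheta\Delta q-4\vartheta^2(A-K). \label{box}
\end{align}
By (\ref{riem}), the nonzero components of $Q_{\mu\nu}=R_{\mu\rho\nu\sigma}R^{\rho\sigma}$ are
\begin{gather}
Q_{\ell n}=A^2,\qquad Q_{ij}=K^2\delta_{ij},\qquad Q_{ni}=Aq_i+(A-K)\vartheta_i,\nonumber\\
Q_{nn}=(K-A)N-H_{ri}q_i. \label{quad}
\end{gather}

Inserting these expressions into (\ref{bach}), we find $B_{\ell\ell}=-R_{rr}/6$ and $B_{\ell i}=-R_{ri}/6$, where $R_{rr}$ and $R_{ri}$ denote derivatives of the scalar curvature. The tracefree part of $B_{ij}$ is that of $-D_iD_jR/6$. These components vanish if and only if $R=6a(u)r+R_0(u,x)$, with the gradient of $R_0$ a conformal Killing vector of $\Sigma$. A gradient has a zero, and for $g\geq1$ a conformal Killing vector with a zero vanishes identically. So $R_0=R_0(u)$ if $g\geq1$. For $g=0$ we impose this condition.

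Assume $a=H_{rrr}/6\neq0$. The form (\ref{ansatz}) is preserved by conformal factors depending on $u$ (with a reparametrization of $u$), and by the transformations $u\to\tilde u(u)$, $r\to r/\tilde u'+r_0(u)$. We use the former to make ${\cal A}$ constant, and the latter to achieve $R=6r$. Then
\begin{equation}
H=r^3-Kr^2+c(u,x)\,r+d(u,x),\qquad A=3r-K, \label{cubic}
\end{equation}
and the derivatives of $R$ needed below are
\begin{equation}
\nabla_\ell\nabla_nR=-3H_r,\quad\nabla_i\nabla_nR=-3H_i,\quad\nabla_n\nabla_nR=-3H_u,\quad\Box R=12\vartheta-6H_r.
\end{equation}

Since $B_{\mu\nu}$ is traceless, only $B_{\ell n}$, $B_{ni}$ and $B_{nn}$ remain. The first two are
\begin{align}
B_{\ell n}&=-\tfrac12H_r-\tfrac12\Delta K+2\vartheta+\tfrac16(A^2-K^2)=2\vartheta-\tfrac12(c+\Delta K),\\
B_{ni}&=D_i\left[\Delta\vartheta+\tfrac12\Delta q-H+r(q+3\vartheta)\right]
=D_i\left[\tfrac14\Delta(c+2\vartheta)-d+rB_{\ell n}\right].
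\end{align}
In the second line we used (\ref{ids}) and $\Delta D_iq=D_i\Delta q+Kq_i$. In terms of $w=c+2\vartheta$, these components vanish if and only if
\begin{equation}
6\phi_u=\Delta K+w,\qquad d=d_0(u)+\tfrac14\Delta w. \label{first}
\end{equation}

Now $B_{\mu\nu}=B_{nn}\ell_\mu\ell_\nu$. As $\nabla_\mu\ell^\mu=0$ and $\nabla_\ell\ell=0$, conservation of the Bach tensor gives $\partial_rB_{nn}=0$. It therefore suffices to evaluate
\begin{align}
B_{nn}={}&N_{ur}-\tfrac12HN_{rr}+\left(\tfrac12H_r+\vartheta\right)N_r+\tfrac12\Delta N+(K-2r)N+H_iq_{ri}\nonumber\\
&-q_i\left(\tfrac12H_r+\vartheta\right)_i-2\vartheta\Delta q-2\vartheta^2(A-K)+\tfrac12H_u
\end{align}
at $r=0$. By (\ref{ids}) and (\ref{first}),
\begin{equation}
N=-\tfrac12wr^2-\left(K_u+\tfrac12\Delta w\right)r-\tfrac12\Delta d-\vartheta w-2\vartheta_u .
\end{equation}
At $r=0$ we also have $q=\frac12w-2\vartheta$ and $\frac12H_r+\vartheta=\frac12w$. The terms of $B_{nn}$ containing neither $w$ nor $d$ are
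\[
-K_{uu}-\Delta\vartheta_u-2K\vartheta_u+4\vartheta\Delta\vartheta+4K\vartheta^2,
\]
and they cancel by (\ref{ids}). In the other terms we replace the product $w\,d$ by $(6\vartheta-\Delta K)\,d$ and obtain
\begin{align}
B_{nn}&=-\tfrac14\Delta\left[\Delta d+2Kd+\tfrac12w^2\right]+\tfrac12(\partial_u+6\vartheta)d-\tfrac12(\partial_u+3\vartheta)\Delta w\nonumber\\
&=-\tfrac1{16}\Delta\left[6w_u+\Delta^2w+2K\Delta w+2w^2\right]+\tfrac12\left(d_0'+d_0w\right).
\end{align}
Because ${\cal A}$ is constant, (\ref{first}) implies that $w$ has zero mean. Integrating $B_{nn}=0$ over $\Sigma$ then shows that $d_0$ is constant, and the last field equation becomes
\begin{equation}
\Delta\left[6w_u+\Delta^2w+2K\Delta w+2w^2\right]=8d_0w. \label{second}
\end{equation}
The Bach equations are thus reduced to (\ref{first}) and (\ref{second}). As a check, $w=0$ leaves only the Robinson-Trautman equation $6\phi_u=\Delta K$. In that case $r^{-2}ds^2$ is the known Einstein space \cite{rt} with mass parameter $1/2$ and cosmological constant $3d_0$.

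For $u$-independent solutions $w=c=-\Delta K$, and (\ref{second}) says that
\begin{equation}
\Delta^2w+2K\Delta w+2w^2+8d_0K={\rm const}. \label{stat}
\end{equation}
Suppose that (\ref{eig}) holds, and put $f=K-\bar K$, so that $w=\lambda f$. The terms quadratic in $f$ cancel in (\ref{stat}), and its left-hand side becomes $(\lambda^3-2\bar K\lambda^2+8d_0)f+8d_0\bar K$. Hence the field equations are satisfied for
\begin{equation}
d_0=-\tfrac18\lambda^2(\lambda-2\bar K). \label{d0}
\end{equation}
With $c=\lambda f$ and $d=d_0-\lambda^2f/4$, (\ref{cubic}) is exactly (\ref{H}). This proves the first part of (i).

For the second part, recall that $\sigma^{-2}ds^2$ is Einstein if and only if $\nabla_\mu\nabla_\nu\sigma+\frac12\sigma R_{\mu\nu}$ is proportional to $g_{\mu\nu}$. The $\ell\ell$ and $\ell i$ components give, locally, $\sigma=\sigma_1(u)r+\sigma_0(u,x)$. The $\ell n$ component must equal half the trace of the $ij$ components, which means
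\begin{equation}
\tfrac32\sigma_0\,r+\sigma_1'-\tfrac12\sigma_1w-K\sigma_0-\tfrac12\Delta\sigma_0=0.
\end{equation}
Thus $\sigma_0=0$, and $w=2\sigma_1'/\sigma_1$ is independent of $x$ on the open set considered. For non-constant $K$, however, $w=\lambda f$ is an eigenfunction with $\lambda>0$. If it were constant on an open set it would vanish there, and hence everywhere by unique continuation \cite{aron}. This completes the proof of (i).

To prove (iv), note that for a $u$-independent metric the form (\ref{cubic}) is reached by constant rescalings and a constant shift. On a Killing horizon of $\xi$ one has $H=0$, and $\xi=dr+Hdu=dr$ is normal to the horizon. Therefore $r_H$ is constant, and we set $\lambda=2r_H$. By (\ref{cubic}) and (\ref{first}), the condition $H=0$ at $r_H$ reads
\begin{equation}
r_H^3-\bar Kr_H^2+d_0=\tfrac14(\Delta+\lambda)^2f.
\end{equation}
The left-hand side is constant and the right-hand side has zero mean, so both vanish. The former gives (\ref{d0}). The latter gives $(\Delta+\lambda)f=0$, because $\Delta+\lambda$ is self-adjoint. This is (\ref{eig}).

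Finally, (\ref{riem}) yields the following Weyl tensor components for the solution (\ref{H}):
\begin{equation}
C_{\ell nn\ell}=r,\quad C_{\ell nni}=-\tfrac12yK_i,\quad
C_{injn}=\tfrac12y^2\left(D_iD_jK-\tfrac12\delta_{ij}\Delta K\right). \label{weyl}
\end{equation}
The direction $\ell$ is a repeated principal null direction, and $C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}=12r^2$. The type D condition $3\Psi_2\Psi_4=2\Psi_3^2$ equates $ry^2$ times a function of $x$ with $y^2$ times a function of $x$, so on an open set it forces $K_i=0$. The new solutions are therefore of Petrov type II on a dense open set, whereas those of \cite{klemm,rmk,rot} are of type D.

\section{Existence of the Horizon Metrics} \label{exist}

It remains to prove (ii) and (iii). Equation (\ref{eig}) is nonlinear and of fourth order in $\phi$. We solve it by maximizing the Mabuchi functional \cite{mab,fkz} at fixed Liouville action.

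Fix $h_0$. In this section integrals, gradients and the mean value $\langle\cdot\rangle$ refer to $h_0$. Its Laplacian is $\Delta_0$, and $G$ is the inverse of $-\Delta_0$ on functions of zero mean. Let $X$ be the space of functions $v\in H^1(\Sigma)$ with $\langle v\rangle=0$. For $g=0$ we require in addition that $v$ be even under the antipodal map. Put
\begin{equation}
\phi=v-\tfrac12\ln\langle e^{2v}\rangle,\qquad p=e^{2\phi},\qquad\chi=\phi-\bar K\,G(p-1).
\end{equation}
Then $h=p\,h_0$ has area ${\cal A}$. From $pK=\bar K-\Delta_0\phi$ and $\Delta=p^{-1}\Delta_0$ we get
\begin{equation}
-\Delta\chi=K-\bar K. \label{chi}
\end{equation}
The two functionals are
\begin{equation}
L=\frac12\int|Dv|^2-\frac{\bar K{\cal A}}2\ln\langle e^{2v}\rangle,\qquad
M=\int p\,\phi-\frac{\bar K}2\int(p-1)\,G(p-1).
\end{equation}

We use the following standard consequence of the Moser-Trudinger inequality \cite{moser,kw}: for every finite $m$, the map $v\mapsto e^{2v}$ is smooth from $H^1$ to $L^m$, and it takes weakly convergent sequences to strongly convergent ones. It follows that $L$ and $M$ are smooth on $X$, that $M$ is weakly sequentially continuous, and that $L$ is weakly sequentially lower semicontinuous. With $\delta\phi=\delta v-\langle p\,\delta v\rangle$ and $\bar\chi=\langle p\chi\rangle$, their variations are
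\begin{equation}
\delta L=\int D\chi\cdot D\delta v,\qquad \delta M=2\int p\,(\chi-\bar\chi)\,\delta v. \label{var}
\end{equation}
Both integrals vanish for constant $\delta v$, and for $g=0$ also for odd $\delta v$. A linear relation between them which holds on $X$ therefore holds for all $\delta v\in H^1$.

In particular, each of $L$ and $M$ is stationary exactly when $\chi$ is constant. Then $\phi$ is smooth by elliptic regularity, and $K=\bar K$ by (\ref{chi}). For $g\geq1$ this implies $h=h_0$. For $g=0$ it implies that $h$ is a M\"obius image of $h_0$, and such an image is even only if $h=h_0$. So $v=0$ is the only critical point of $L$, and also the only critical point of $M$.

Near this point,
\begin{equation}
L=\frac12\int v\,(-\Delta_0-2\bar K)\,v+O(\|v\|^3),\qquad
M=\int v\,(1-2\bar KG)\,v+O(\|v\|^3). \label{hess}
\end{equation}
Both quadratic forms are positive on $X$, since all eigenvalues of $-\Delta_0$ on $X$ exceed $2\bar K$.

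Next, the set $\{L\leq L_0\}$ is bounded in $X$. For $g\geq1$, Jensen's inequality gives $L\geq\frac12\int|Dv|^2$. For $g=0$, Moser's inequality for even functions of zero mean \cite{moser2},
\begin{equation}
\ln\langle e^{2v}\rangle\leq\frac1{8\pi}\int|Dv|^2+{\rm const},
\end{equation}
gives $L\geq\frac14\int|Dv|^2-{\rm const}$. The set is thus weakly sequentially compact, and $M$ attains its maximum on it at some $v$.

By (\ref{hess}) the maximum is positive, so $v\neq0$. Hence $v$ is not a critical point of $M$, and it must lie on the boundary $L=L_0$. There $\delta L\neq0$, so $\delta M=\nu\,\delta L$ with a Lagrange multiplier $\nu$. As $\delta M\neq0$, we have $\nu\neq0$. Setting $\lambda=2/\nu$, we conclude from (\ref{var}) that
\begin{equation}
-\Delta_0\chi=\lambda\,p\,(\chi-\bar\chi) \label{EL}
\end{equation}
in the weak sense.

The right-hand side of (\ref{EL}) lies in $L^m$ for every finite $m$. Therefore $\chi$ and $\phi=\chi+\bar KG(p-1)$ lie in $W^{2,m}$, and repeated use of the Schauder estimates shows that they are smooth. Equations (\ref{chi}) and (\ref{EL}) now give $K-\bar K=\lambda(\chi-\bar\chi)$. Applying $-\Delta$ yields (\ref{eig}). Since $v\neq0$, the function $\chi$ is not constant. So $K-\bar K$ is a non-constant eigenfunction of $-\Delta$, and $\lambda>0$. This proves (ii).

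For (iii) we use the theorem of B\"ohme and Marino \cite{bm}. It states the following. Let $F$ be a $C^2$ function near the origin of a real Hilbert space, with $\nabla F(\zeta)=T\zeta+o(\|\zeta\|)$, and let $\nu_*$ be an isolated eigenvalue of $T$ of finite multiplicity. Then every sufficiently small sphere about the origin contains a solution of $\nabla F(\zeta)=\nu\zeta$, with $\nu\to\nu_*$ as the radius tends to zero.

Equip $X$ with the scalar product given by the Hessian of $L$ at $v=0$, which is equivalent to that of $H^1$. By the Morse lemma in Hilbert space \cite{palais}, there is a smooth local change of variable $v=\zeta+O(\|\zeta\|^2)$ such that $L=\frac12\|\zeta\|^2$. Let $F$ be $M$ expressed in terms of $\zeta$. By (\ref{hess}), $T=2G$. This operator is compact and has the eigenvalue $\nu_*=2/\lambda_*$. The theorem therefore gives solutions of (\ref{EL}) with $L=L_0$ for all small $L_0$, such that $\lambda\to\lambda_*$ and $v\to0$ in $H^1$. The elliptic estimates used above turn this into convergence with all derivatives, which proves (iii).

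\section{Thermodynamic Properties} \label{thermo}

The surface gravity in (\ref{Hy}) is constant on the horizon, even though $K$ is not. With respect to $\xi$, the Hawking temperature is
\begin{equation}
T_H=\frac{\kappa}{2\pi}=\frac{\lambda(3\lambda-4\bar K)}{16\pi}.
\end{equation}
For the action (\ref{act}), Wald's entropy \cite{wald} is the conformally invariant integral
\begin{equation}
S=-4\pi\alpha\oint C^{\mu\nu\rho\sigma}\epsilon_{\mu\nu}\epsilon_{\rho\sigma}\,dA,
\end{equation}
where $\epsilon_{\mu\nu}=\ell_\mu n_\nu-n_\mu\ell_\nu$ is the binormal. By (\ref{weyl}) the integrand is $-4r$, which equals $-2\lambda$ on the horizon. Hence
\begin{equation}
S=8\pi\alpha\,\lambda{\cal A}. \label{S}
\end{equation}
For an inhomogeneous black hole, $S/8\pi\alpha$ is thus an eigenvalue of the horizon Laplacian, normalized to unit area. By (iii), for $g\geq1$ inhomogeneous solutions branch off the static family each time $S/8\pi\alpha$ passes through a nonzero normalized eigenvalue of $h_0$. Moreover, every inhomogeneous black hole has the same temperature and entropy as the static one with the same $\lambda$, $\bar K$ and ${\cal A}$. These quantities, together with the conformal structure of the horizon, therefore do not determine the solution.

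As a check, consider the hyperbolic solution (\ref{static}) with $V_0=1$ and $V_1=V_2=0$. It has $\lambda=2/3$ and ${\cal A}=4\pi(g-1)$. Removing the Gauss-Bonnet term from (\ref{act}) adds $64\pi^2\alpha(g-1)$ to (\ref{S}). The sum is $256\pi^2\alpha(g-1)/3$, the value found in \cite{klemm}.

\section{Summary and Discussion} \label{disc}

The static topological black holes of Weyl gravity are the constant curvature members of a much larger class of exact solutions, governed by the equation $-\Delta K=\lambda(K-\bar K)$. On every Riemann surface of genus $g\geq1$ this class contains black holes with any prescribed positive Liouville action, and it also contains deformed spherical ones. The inhomogeneous members are of Petrov type II and are nowhere conformally Einstein. The expectation expressed in \cite{llpv} therefore fails for black holes with locally AdS or de Sitter asymptotics.

Several questions remain. The metric $H_\infty du^2+h$ at infinity is itself inhomogeneous, and we have not constructed solutions which approach a prescribed homogeneous boundary, or which have a null infinity. The uniqueness statement (iv) holds only within the form (\ref{ansatz}). We have not studied stability. Finally, (\ref{first}) and (\ref{second}) extend the Robinson-Trautman equation to Weyl gravity, and it would be interesting to know whether their time-dependent solutions can settle down to the black holes found here.

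\end{document}
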